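\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\eps}{\varepsilon}

\title{The price of dependence in online false discovery rate control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much power an online multiple testing procedure must give up to control the false discovery rate (FDR) under dependence. Offline, positive regression dependence (PRDS) costs the Benjamini--Hochberg (BH) procedure nothing. We prove that online, every procedure that is valid under PRDS has vanishing power, even on independent data with a fixed proportion of signals, and even if it is randomized or may delay its rejections. Under a mild tail condition, the best possible number of discoveries at time $t$ is that of BH at level $(\log t)^{-1+o(1)}$, and it is attained by a rule valid under arbitrary dependence. For procedures with a steady discovery rate we obtain an exact integral test. The obstruction disappears if the null noise is stationary: in that case we construct a procedure with non-vanishing power that controls the FDR at all stopping times, with no assumption on the sign, strength or range of the dependence. All the results rest on stitching over geometric scales, whose summability requirement is shown to be necessary.
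\end{abstract}

\section{Introduction}

\subsection{Background}

In online multiple testing, hypotheses arrive one after another and a discovery cannot be withdrawn \citep{FS08}. For independent $p$-values the theory is satisfactory. The LORD and SAFFRON procedures control the FDR \citep{JM18,RYWJ17,RZWJ18}, and LORD makes a number of discoveries proportional to time when signals occur at a fixed rate \citep{JM18}. Guarantees for such rules also exist when each null $p$-value remains valid given the past, or given the past outside a known window \citep{KR20,ZRJ21,XR22,Fis24,MBR24}.

Shared controls and serial correlation violate these assumptions, and dependence is one of the main open directions in the review of \citet{RWR23}. The benchmark is the offline theory, where the BH procedure \citep{BH95} is valid without correction under PRDS \citep{BY01}. For recent offline results beyond PRDS, see \citet{Dob26} and \citet{Lei26}. Online, the procedures known to be valid under PRDS or arbitrary dependence include LOND and its reshaped version \citep{JM15,ZRJ21}, e-LOND \citep{XR24} and online BH \citep{FXR24}. They all divide the error budget over time according to a summable sequence, so that their thresholds tend to zero in a stream with a fixed signal distribution. This leaves the following question.

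\begin{quote}
\emph{Can an online procedure control the FDR under positive dependence and keep a non-vanishing power? If not, what is the best possible discovery rate?}
\end{quote}
To our knowledge, no upper bound on the power of all such procedures was available.

\subsection{New insight: stitching is necessary}

\citet{MBR24} obtain uniform bounds on the false discovery proportion (FDP) by \emph{stitching}: they prove one inequality for each dyadic scale, either of the $p$-value threshold or of intrinsic time, and combine these with summable weights (see also \citealp{HRMS21}). Their online results assume that the null $p$-values are valid given the past, and concern the accuracy of the bound. We use their device to study power when that assumption is dropped.

Stitching over both time and thresholds gives a rule valid under any dependence, at the price of a summable weight for each time scale. Our main observation is that the same decomposition also yields a converse. To each time scale we attach a rare scenario, in which the nulls of that scale imitate the signals and the signals then stop. The procedure cannot detect this before it is too late. The scenarios can be assembled into a single PRDS model, in which their contributions to the FDR add up. Hence the levels used on successive scales have to be summable. Under stationarity, one maximal inequality covers all time scales, and only the thresholds need to be stitched.

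\subsection{Settings}\label{sec:settings}

We observe $p$-values $p_1,p_2,\dots$, and $\cH_0$ denotes the set of true nulls. We always assume $\P(p_t\le x)\le x$ for $t\in\cH_0$ and $x\in[0,1]$.

\begin{definition}
A \emph{procedure} is a nested sequence $\emptyset=R_0\subset R_1\subset\cdots$, where $R_t\subset\{1,\dots,t\}$ is a function of $p_1,\dots,p_t$ and of an independent random seed. It is \emph{strict} if $R_t\setminus R_{t-1}\subset\{t\}$ for all $t$. We write $\FDP_t=|R_t\cap\cH_0|/(|R_t|\vee1)$.
\end{definition}

Strict procedures are the usual online ones. The others may reject a past hypothesis later, as in \citet{FXR24}. We consider three settings.
\begin{itemize}
\item PRDS: for every $T$, every null $t\le T$ and every increasing set $D\subset[0,1]^T$, the function $x\mapsto\P((p_1,\dots,p_T)\in D\mid p_t=x)$ is nondecreasing. A procedure is \emph{PRDS-valid} at level $\alpha$ if $\E[\FDP_T]\le\alpha$ for every $T$ and every such model.
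\item Arbitrary dependence: no further assumption is made.
\item Stationary nulls: there is a stationary sequence $(U_t)$ with $\P(U_1\le x)\le x$ for all $x$, such that $p_t\ge U_t$ for every $t\in\cH_0$. The non-null $p$-values are unrestricted.
\end{itemize}

Power is measured in the two-group model. Under $\P_F$, the $p$-values are i.i.d.\ with c.d.f.\ $F$ and nonincreasing density $\varphi$. We assume $\pi:=\inf\varphi\in(0,1)$; this is the largest null proportion compatible with $F$. For $a\in(0,1)$, let
\begin{equation}\label{eq:rho}
x_a=\max\{x\in[0,1]:F(x)\ge x/a\},\qquad \rho(a)=F(x_a)=x_a/a .
\end{equation}
The quantity $\rho(a)$ is the limiting fraction of hypotheses rejected by BH at level $a$ \citep{GW02,Chi07}. Informally, a procedure \emph{works at level} $a(t)$ if it makes about $t\rho(a(t))$ rejections by time $t$. Some results use one or both of the following conditions:
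\begin{itemize}
\item[(G)] for every $A>0$, $F(x)\ge x\log^A(1/x)$ for all small enough $x$;
\item[(R)] $\limsup_{a\to0}\rho(a/2)/\rho(a)<1$.
\end{itemize}
Both hold for Gaussian and for beta alternatives (Section~\ref{sec:proto}).

\subsection{Contributions}

Our results are summarized in Table~\ref{tab:recap}.
\begin{itemize}
\item We answer the first question in the negative. A finite-sample inequality (Theorem~\ref{th:budget}) implies that every PRDS-valid procedure has vanishing power, outside an event of probability asymptotically at most $\alpha/\pi$. If $\varphi$ is bounded, it makes only finitely many discoveries, with the same exception (Theorem~\ref{th:barrier}).
\item We answer the second question. Under (G), the best level is $(\log t)^{-1+o(1)}$, both under PRDS and under arbitrary dependence (Theorems~\ref{th:barrier} and~\ref{th:arb}). For a steady discovery rate, a sequence of levels is attainable under PRDS if and only if it is summable over dyadic times (Theorem~\ref{th:test}).
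\item With stationary nulls, we give a strict procedure that has non-vanishing power and satisfies $\E[\sup_t\FDP_t]\le\alpha$ (Theorems~\ref{th:stat} and~\ref{th:statpower}). It needs no knowledge of the dependence. To our knowledge, it is the first online procedure with these properties.
\end{itemize}

\begin{table}[h]
\centering
\begin{tabular}{lccl}
\toprule
Assumption & Non-vanishing power & Best level $a(t)$ & Reference\\
\midrule
Independence & Yes & constant & \citet{JM18}\\
Stationary nulls & Yes & constant & Theorems~\ref{th:stat}, \ref{th:statpower}\\
PRDS & No & $(\log t)^{-1+o(1)}$ & Theorems~\ref{th:barrier}, \ref{th:test}\\
Arbitrary & No & $(\log t)^{-1+o(1)}$ & Theorems~\ref{th:barrier}, \ref{th:arb}\\
\bottomrule
\end{tabular}
\caption{What an online procedure can achieve under $\P_F$, with $F$ satisfying (G), if it must control the FDR under the stated assumption.\label{tab:recap}}
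\end{table}

\begin{remark}[Irrevocability]
Rerunning BH at each time controls $\E[\FDP_t]$ under PRDS and works at level $\alpha$, but its rejection sets are not nested. The whole loss therefore comes from the impossibility of withdrawing a discovery.
\end{remark}

\section{Results in the PRDS case}

\subsection{Existing procedures}

LOND rejects hypothesis $t$ if $p_t\le\alpha\gamma_t(|R_{t-1}|+1)$, where $\sum_t\gamma_t\le1$. It is PRDS-valid \citep{ZRJ21}. Its threshold is essentially that of BH at level $\alpha t\gamma_t$.

LORD is not PRDS-valid, as an elementary example shows. With the usual tuning, its thresholds have positive deterministic lower bounds, and just after a rejection the threshold is at least some constant $c>0$. Take $B$ independent blocks, each made of one very strong signal followed by $n$ copies of one null $z$-score. A block whose null $p$-value is below $c$ is rejected entirely. As the signal strength grows, the FDR is thus at least $(1-(1-c)^B)\,n/(n+B)-o(1)$, which can be made close to one.

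That example exploits one particular rule. A cleverer rule could monitor the data and stop as soon as they look suspicious. The next result shows that this cannot help.

\subsection{New budget inequality}

\begin{theorem}\label{th:budget}
Consider any procedure, integers $0=t_0<t_1<\dots<t_J\le T$, levels $a_1,\dots,a_J\in(0,1)$ and $\delta\in(0,1)$. Let $\eps_j\in[0,\pi\delta a_j]$ satisfy $\sum_{j=1}^J\eps_j\le1-\delta$, and set
\[
N_j=M_j+\#\{t\in(t_{j-1},t_j]:\varphi(p_t)>1/a_j\},
\]
where $M_j=t_{j-1}$ in general, and $M_j=|R_{t_{j-1}}|$ may be taken if the procedure is strict. There is a PRDS model for $p_1,\dots,p_T$, with uniform null $p$-values and nonincreasing non-null densities, under which
\begin{equation}\label{eq:budget}
\E[\FDP_T]\ \ge\ \pi\sum_{j=1}^J\eps_j\,\E_F\Big[\Big(1-\frac{N_j}{|R_{t_j}|}\Big)_+\Big].
\end{equation}
The term in brackets is read as $0$ when $R_{t_j}$ is empty.
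\end{theorem}

The proof is in Section~\ref{pf:budget}. It involves the FDR at the single time $T$, so knowing the horizon in advance does not avoid the bound. In the following form, the theorem says that the levels at which a procedure works on well separated time scales have a bounded sum.

\begin{corollary}\label{cor:sum}
Consider a PRDS-valid procedure at level $\alpha$, and $t_j,a_j,\delta$ as above. Let $r_j>0$ satisfy $r_j\ge t_{j-1}\vee t_j\rho(a_j)$. If
\[
\P_F\big(|R_{t_j}|\ge r_j/\delta\big)\ge\alpha/\pi+3\delta,\qquad j=1,\dots,J,
\]
then $\sum_{j=1}^Ja_j<1/(\pi\delta)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rho}(b), $\E_F[N_j]\le2r_j$. The $j$-th expectation in \eqref{eq:budget} is therefore at least
\[
\P_F(|R_{t_j}|\ge r_j/\delta)-\delta\,\E_F[N_j]/r_j\ \ge\ \alpha/\pi+\delta .
\]
If $\sum_ja_j\ge1/(\pi\delta)$, we can choose the $\eps_j$ with sum $1-\delta$. This gives $\alpha\ge(1-\delta)(\alpha+\pi\delta)$, that is, $\alpha/\pi+\delta\ge1$. But the assumption implies $\alpha/\pi+3\delta\le1$.
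\end{proof}

\subsection{Limits on the number of discoveries}

\begin{theorem}\label{th:barrier}
Every PRDS-valid procedure at level $\alpha$ has the following properties.
\begin{itemize}
\item[(i)] For every $c>0$, $\ \limsup_{t\to\infty}\P_F(|R_t|\ge ct)\le\alpha/\pi$.
\item[(ii)] If $\varphi$ is bounded, then $\P_F(|R_t|\to\infty)\le\alpha/\pi$.
\item[(iii)] Assume (G) and fix $\eta,\delta\in(0,1)$. Let $\mathcal T$ be the set of times $t\ge3$ such that
\[
\P_F\Big(|R_t|\ge\delta^{-1}\,t\,\rho\big((\log t)^{-1+\eta}\big)\Big)\ge\alpha/\pi+3\delta .
\]
Then $\sum_{t\in\mathcal T,\,t\le T}1/t\le(\log T)^{1-\eta+o(1)}$. In particular, $\mathcal T$ has logarithmic density zero.
\end{itemize}
\end{theorem}

Theorem~\ref{th:barrier} is proved in Section~\ref{pf:barrier}. An exceptional event cannot be avoided, since a procedure may reject everything with probability $\alpha$. By (i), a procedure that makes linearly many discoveries under $\P_F$ with probability tending to one has worst-case FDR at least $\pi$ under PRDS, whatever its nominal level. Part (ii) applies to one-sided $t$-tests with fixed degrees of freedom and a fixed effect size, however large. For such tests BH makes linearly many discoveries as soon as $\sup\varphi>1/\alpha$. The theorem also covers e-value procedures valid under arbitrary dependence, since they can be applied to calibrated $p$-values.

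\subsection{An integral test}

For procedures whose number of rejections follows a given profile up to constants, we can give a necessary and sufficient condition. Let $n_j=2^j-1$ be the last element of the \emph{epoch} $E_j=\{2^{j-1},\dots,2^j-1\}$.

\begin{theorem}\label{th:test}
Assume (G), (R) and $0<\alpha<\pi$. Let $(a_j)$ be a nonincreasing sequence in $(0,1)$ tending to zero, such that $a_j\ge j^{-2}$ for large $j$ and $\rho(a_{j+1})/\rho(a_j)\to1$. There is a strict PRDS-valid procedure at level $\alpha$ satisfying
\begin{equation}\label{eq:steady}
0<\liminf_{j\to\infty}\frac{|R_{n_j}|}{2^j\rho(a_j)}\le\limsup_{j\to\infty}\frac{|R_{n_j}|}{2^j\rho(a_j)}<\infty\qquad\P_F\text{-a.s.}
\end{equation}
if and only if $\sum_ja_j<\infty$.
\end{theorem}

The proof is in Section~\ref{pf:test}. When the series converges, the procedure is LOND with a cap on the number of rejections. In this sense the summable sequence in LOND is exactly what PRDS requires.

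\section{Results in the arbitrary dependence case}

\subsection{Stitched rules}

The usual correction of LOND for arbitrary dependence divides its threshold by the harmonic number $\sum_{s\le t}1/s$. This turns a level of about $1/\log t$ into about $1/\log^2t$. The second logarithm can be avoided by placing summable weights on the dyadic values of the rejection rate $|R_t|/t$. Throughout, $w_i=1/(i(i+1))$ for $i\ge1$, so that $\sum_iw_i=1$.

\begin{definition}\label{def:rule}
Let $(c_{j,i})_{j,i\ge1}$ be thresholds in $(0,1)$, nonincreasing in $i$. At time $t\in E_j$, the \emph{stitched rule} computes
\[
i(t)=\min\{i\ge1:2^{j-i}\le|R_{t-1}|+1\}
\]
and rejects hypothesis $t$ if $p_t\le c_{j,i(t)}$.
\end{definition}

\begin{theorem}\label{th:arb}
Let $v_j=1/\log_2(j+1)-1/\log_2(j+2)$, and consider the stitched rule with $c_{j,i}=2\alpha v_jw_i2^{-i}$.
\begin{itemize}
\item[(i)] Under arbitrary dependence, $\E[\sup_t\FDP_t]\le\alpha$.
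\item[(ii)] Under (G), for every $\eta>0$, $\P_F$-almost surely for all large $t$,
\[
|R_t|\ge\tfrac1{300}\,t\,\rho\big((\log_2t)^{-1-\eta}\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
If $t\in E_j$ is rejected, then $|R_T|\ge2^{j-i(t)}$ for all $T\ge t$. Hence
\[
\sup_T\FDP_T\le\sum_{j\ge1}\ \sum_{t\in E_j\cap\cH_0}\ \sum_{i\ge1}2^{i-j}\,\ind{p_t\le c_{j,i}}.
\]
Since $|E_j|=2^{j-1}$, the right side has expectation at most $\alpha\sum_jv_j\sum_iw_i=\alpha$.
\end{proof}

Part (ii) is proved in Section~\ref{pf:power}. The validity argument is not new. The rule is an instance of reshaping \citep{BR08,ZRJ21}, and can also be seen as e-LOND with a step calibrator \citep{XR24}. What is new is that its power matches Theorem~\ref{th:barrier}(iii). To first order in the exponent of the level, assuming PRDS therefore brings no gain over assuming nothing.

\subsection{Optimal rate in prototypical models}\label{sec:proto}

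In the one-sided Gaussian model, $F(x)=\pi x+(1-\pi)\overline\Phi(z-\mu)$, with $z=\overline\Phi^{-1}(x)$ and $\mu>0$. Mills' ratio gives $F(x)/x\sim(1-\pi)e^{\mu z-\mu^2/2}$ as $x\to0$. It follows that (G) and (R) hold, and that $\log(1/\rho(a))\sim\log^2(1/a)/(2\mu^2)$.

In the beta model, $F(x)=\pi_0x+(1-\pi_0)x^\beta$, with $\pi_0,\beta\in(0,1)$. Here $\rho(a)\sim Ca^{\beta/(1-\beta)}$ for a constant $C>0$, and (G) and (R) hold again. Theorems~\ref{th:barrier}(iii) and~\ref{th:arb}(ii), applied with small $\eta$, give the following result.

\begin{corollary}
Let $L_t=(\log\log t)^2/(2\mu^2)$ in the Gaussian model and $L_t=\frac{\beta}{1-\beta}\log\log t$ in the beta model. Fix $\eta,\delta>0$.
\begin{itemize}
\item Every PRDS-valid procedure at level $\alpha$ satisfies $\P_F(|R_t|\ge te^{-(1-\eta)L_t})\le\alpha/\pi+\delta$, outside a set of times of logarithmic density zero.
\item The rule of Theorem~\ref{th:arb} satisfies $|R_t|\ge te^{-(1+\eta)L_t}$ for all large $t$, almost surely.
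\end{itemize}
\end{corollary}

\section{Results in the stationary case}

\subsection{Stationary setting}

The assumption of stationary nulls covers the model $Z_t=\theta_t+\xi_t$, where the means $\theta_t$ are arbitrary and $(\xi_t)$ is any stationary process with a known continuous marginal law. For instance, take standard Gaussian noise. For one-sided tests one uses $U_t=\overline\Phi(\xi_t)$, and for two-sided tests $U_t=2\overline\Phi(|\xi_t|)$. Long memory, negative correlation and the equicorrelation created by a common control group are all allowed. Ergodicity is not needed for validity.

\subsection{New procedure}

The function $h(y)=y(1+\log(1/y))$ is an increasing bijection of $(0,1]$. Define
\begin{equation}\label{eq:ci}
c_i=2^{-i}\,h^{-1}(\alpha w_i),\qquad i\ge1 .
\end{equation}
These thresholds carry no weight that decreases with time.

\begin{theorem}\label{th:stat}
Assume that the nulls are stationary. Consider any procedure such that, whenever $s\in R_t\setminus R_{t-1}$, there is an $i\ge1$ with
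\begin{equation}\label{eq:sc}
p_s\le c_i\quad\text{and}\quad|R_t|\ge2^{-i}t .
\end{equation}
Then $\E[\sup_t\FDP_t]\le\alpha$. In particular, the FDR is at most $\alpha$ at every stopping time.
\end{theorem}

\begin{proof}
Let $A_i=\sup_{n\ge1}n^{-1}\#\{s\le n:U_s\le c_i\}$. The maximal ergodic inequality (Lemma~\ref{lem:erg}) gives $\P(A_i>\lambda)\le c_i/\lambda$ for all $\lambda>0$.

Fix $T$, and label each element of $R_T\cap\cH_0$ with an index $i$ given by \eqref{eq:sc}. For a label $i$ that is used, let $\sigma_i\le T$ be the last time at which a null with this label was rejected. At most $\sigma_iA_i$ nulls have label $i$, while $|R_T|\ge|R_{\sigma_i}|\ge2^{-i}\sigma_i$. They therefore contribute at most $1\wedge2^iA_i$ to $\FDP_T$. This bound does not depend on $T$, so
\[
\E\Big[\sup_T\FDP_T\Big]\le\sum_i\int_0^1\P(2^iA_i>\lambda)\,d\lambda
\le\sum_i\int_0^1\Big(1\wedge\frac{2^ic_i}{\lambda}\Big)d\lambda=\sum_ih(2^ic_i)=\alpha.\qedhere
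\]
\end{proof}

Converting a bound of Markov type into an FDR bound through $h$ is the computation behind the FDR-linking theorem of \citet{Su18}. The new ingredients here are the ergodic inequality and its stitching over thresholds.

\subsection{Non-vanishing power}

Two procedures satisfy \eqref{eq:sc}. The first is the stitched rule of Definition~\ref{def:rule} with $c_{j,i}=c_i$. Indeed, a rejection at $t\in E_j$ gives $|R_t|\ge2^{j-i(t)}>2^{-i(t)}t$. The second is its \emph{delayed} version. At time $t$, it adds to $R_{t-1}$ each set $\{s\le t:p_s\le c_i\}$ that has at least $2^{-i}t$ elements.

\begin{theorem}\label{th:statpower}
Assume (G).
\begin{itemize}
\item[(i)] For the stitched rule with $c_{j,i}=c_i$, there is a constant $c>0$, depending only on $F$ and $\alpha$, such that $\liminf_t|R_t|/t\ge c$ almost surely under $\P_F$.
\item[(ii)] For the delayed version, the same holds whenever $(p_t)$ is stationary and ergodic with marginal c.d.f.\ $F$.
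\end{itemize}
\end{theorem}

The proof is in Section~\ref{pf:power}. Comparing with Theorem~\ref{th:barrier}(i), we see that stationarity of the nulls suffices for non-vanishing power, while positivity of the dependence does not.

\section{Conclusion}

An online procedure that is valid under PRDS has to spread a finite budget over time scales. Its power vanishes, at a rate that a rule valid under arbitrary dependence already attains to first order. Stationarity of the nulls removes this cost.

The results have three limits. First, the loss is logarithmic in time and we have not optimized constants, so we make no claim about which rule is best for short streams. Second, the integral test is proved for strict procedures with a steady discovery rate; for general procedures we identify the level only up to a factor $(\log t)^{o(1)}$. Third, the models behind Theorem~\ref{th:budget} are not Gaussian. We do not know whether non-vanishing power is compatible with validity for all Gaussian statistics having nonnegative, nonstationary correlations.

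\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{th:budget}}\label{pf:budget}

\paragraph{The scenarios.}
Let $I_j=(t_{j-1},t_j]$ and $\eps_0=1-\sum_{j\ge1}\eps_j\ge\delta$. Define
\[
f=\frac{\varphi-\pi}{1-\pi},\qquad
b_j=\frac{\varphi\wedge a_j^{-1}}{Z_j},\qquad
g_j=\frac{\varphi-\pi b_j}{1-\pi},\qquad\text{where } Z_j=\int_0^1(\varphi\wedge a_j^{-1}).
\]
We have $\pi\le Z_j\le1$. Hence $b_j\le1/(\pi a_j)$, and $y\mapsto y-(\pi/Z_j)(y\wedge a_j^{-1})$ is nonnegative and nondecreasing on $[0,\infty)$. So $f$, $b_j$ and $g_j$ are nonincreasing probability densities.

Fix a null set $\cH_0\subset\{1,\dots,T\}$. In scenario $j\ge1$, the $p$-values are independent, and $p_t$ has the density $f_{j,t}$ given by
\[
\begin{array}{c|ccc}
 & t\le t_{j-1} & t\in I_j & t>t_j\\ \hline
t\in\cH_0 & 1 & b_j & 1\\
t\notin\cH_0 & f & g_j & 1
\end{array}
\]
For a null $t\in I_l$,
\[
\sum_{j\ge1}\eps_jf_{j,t}\le1-\eps_0+\frac{\eps_l}{\pi a_l}\le1-\eps_0+\delta\le1 .
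\]
For a null $t>t_J$, the sum equals $1-\eps_0$. Lemma~\ref{lem:mix} therefore provides a scenario $0$ with the following property. If the scenario $S$ is drawn with $\P(S=j)=\eps_j$, the resulting model is PRDS, has uniform nulls, and has nonincreasing non-null densities. This holds for every $\cH_0$.

\paragraph{The FDR.}
Now draw $\cH_0$ at random, independently of $S$ and of the seed, by including each index independently with probability $\pi$. It suffices to prove \eqref{eq:budget} on average over $\cH_0$, since it then holds for at least one $\cH_0$.

Condition on $S=j\ge1$. The pairs $(\ind{t\in\cH_0},p_t)$ are independent across $t$. Since
\[
\pi+(1-\pi)f=\pi b_j+(1-\pi)g_j=\varphi ,
\]
the vector $(p_1,\dots,p_{t_j})$ has exactly its law under $\P_F$. Thus $(N_j,R_{t_j})$ has its law under $\P_F$ as well.

Given all the $p$-values and the seed, the probability that $t$ is null equals $\pi$ if $t>t_j$. It equals $\pi b_j(p_t)/\varphi(p_t)=\pi/Z_j\ge\pi$ if $t\in I_j$ and $\varphi(p_t)\le1/a_j$. At most $N_j$ elements of $R_T$ are of neither kind. For a strict procedure, this uses $R_T\cap\{1,\dots,t_{j-1}\}=R_{t_{j-1}}$. Since $R_T$ is determined by the $p$-values and the seed, and $R_T\supset R_{t_j}$,
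\[
\E[\FDP_T\mid S=j,\,p_1,\dots,p_T,\,\text{seed}]\ge\pi\Big(1-\frac{N_j}{|R_T|}\Big)_+\ge\pi\Big(1-\frac{N_j}{|R_{t_j}|}\Big)_+ .
\]
Taking expectations and summing over $j$ with weights $\eps_j$ gives \eqref{eq:budget}.\qed

\subsection{Proof of Theorem~\ref{th:barrier}}\label{pf:barrier}

(i) Suppose that the upper limit exceeds $\alpha/\pi+3\delta$ for some $\delta>0$. Choose $a$ with $\rho(a)\le\delta c$. We can find an infinite increasing sequence $(t_j)$ with $t_{j-1}\le\delta ct_j$ and $\P_F(|R_{t_j}|\ge ct_j)\ge\alpha/\pi+3\delta$. Corollary~\ref{cor:sum}, with $a_j=a$ and $r_j=\delta ct_j$, gives $Ja<1/(\pi\delta)$ for every $J$. This is impossible.

(ii) Suppose that $\P_F(|R_t|\to\infty)>\alpha/\pi+3\delta$. Choose $a<1/\sup\varphi$, so that $\rho(a)=0$. Given $t_{j-1}$, set $r_j=t_{j-1}+1$ and take $t_j>t_{j-1}$ so large that $\P_F(|R_{t_j}|\ge r_j/\delta)\ge\alpha/\pi+3\delta$. Corollary~\ref{cor:sum} gives the same contradiction.

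(iii) Put $a(t)=(\log t)^{-1+\eta}$. By (G), $0<\rho(a(t))<1$. Let $s_1$ be the largest element of $\mathcal T\cap[3,T]$, and let $s_{l+1}$ be the largest element of $\mathcal T$ not exceeding $s_l\rho(a(s_l))$, for as long as one exists. Let $J$ be the number of times selected.

Apply Corollary~\ref{cor:sum} to these times in increasing order, with level $a(s)$ and $r=s\rho(a(s))$ at time $s$. It gives $Ja(T)<1/(\pi\delta)$. The intervals $(s_l\rho(a(s_l)),s_l]$ cover $\mathcal T\cap[3,T]$, and the sum of $1/t$ over each is at most $1+\log(1/\rho(a(T)))$. Therefore
\[
\sum_{t\in\mathcal T,\,t\le T}\frac1t\le\frac{1+\log(1/\rho(a(T)))}{\pi\delta\,a(T)}=(\log T)^{1-\eta+o(1)},
\]
by Lemma~\ref{lem:rho}(c).\qed

\subsection{Proof of Theorem~\ref{th:test}}\label{pf:test}

Write $m_j=2^j\rho(a_j)$. Then $m_j\le2m_{j-1}$ and $m_j/m_{j-1}\to2$.

\paragraph{Necessity.}
Suppose that \eqref{eq:steady} holds and that $\sum_ja_j=\infty$. Fix $\delta\in(0,1/3)$. There are $0<c<C$ and $j_0$ such that the event
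\[
\Omega=\{cm_j\le|R_{n_j}|\le Cm_j\text{ for all }j\ge j_0\}
\]
has probability at least $1-\delta$. Choose an integer $d$ with $2^{1-d}C\le\delta c$. For large $j$ we have $m_{j-d}\le2^{1-d}m_j$, so $|R_{n_{j-d}}|\le\delta cm_j$ on $\Omega$. By (R), there is $\kappa\in(0,1)$ such that $\rho(\kappa a_j)\le\delta c\rho(a_j)$ for large $j$.

Take $j_1$ large, and apply the strict version of Theorem~\ref{th:budget} with times $t_l=n_{j_1+ld}$ and levels $\kappa a_{j_1+ld}$, for $l=1,\dots,J$. Let $j=j_1+ld$. On $\Omega$ we have $M_l\le\delta cm_j$ and $|R_{t_l}|\ge cm_j$. By Lemma~\ref{lem:rho}(b), $\E_F[N_l-M_l]\le\delta cm_j$. The $l$-th expectation in \eqref{eq:budget} is thus at least $(1-\delta)^2-\delta\ge1-3\delta$.

As $(a_j)$ is nonincreasing, $\sum_la_{j_1+ld}=\infty$. For large $J$ we may therefore take $\sum_l\eps_l=1-\delta$, which yields $\alpha\ge\pi(1-\delta)(1-3\delta)$. Letting $\delta\to0$ contradicts $\alpha<\pi$.

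\paragraph{Sufficiency.}
Choose $j_0$ such that $8\sum_{j\ge j_0}a_j\le\alpha$ and $(m_j)_{j\ge j_0}$ is nondecreasing. Make no rejection before epoch $j_0$. At time $t\in E_j$ with $j\ge j_0$, reject if
\[
p_t\le16\,a_j2^{-j}(|R_{t-1}|+1)\quad\text{and}\quad|R_{t-1}|<m_j .
\]
The update $|R_{t-1}|\mapsto|R_t|$ is nondecreasing on the integers and nonincreasing in $p_t$. By induction, $|R_{t-1}|+1$ is a nonincreasing function of the $p$-values. A rejected null $t\le T$ contributes at most $1/(|R_{t-1}|+1)$ to $\FDP_T$. Under PRDS, Lemma~\ref{lem:br} then gives
\[
\E[\FDP_T]\le\sum_{j\ge j_0}2^{j-1}\cdot16\,a_j2^{-j}\le\alpha .
\]

The cap ensures $|R_{n_j}|\le m_j+1$, which gives the upper bound in \eqref{eq:steady}. For the lower bound, let $r_j=|R_{n_j}|+1$, and let $B_j$ count the $t\in E_j$ with $p_t\le16a_j2^{-j}r_{j-1}$. Either all of these are rejected or the cap is reached, so $r_j\ge B_j\wedge m_j$.

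Given the past, $B_j$ is binomial. By Lemma~\ref{lem:rho}(a), its mean is at least $8r_{j-1}\wedge(m_j/2)$. For large $j$, condition (G) with $A=4$ shows that the mean is also at least $2^{j-1}F(j^{-2}2^{-j})\ge j^2/10$. By \eqref{eq:chernoff} and the Borel--Cantelli lemma, almost surely $B_j$ is at least half its conditional mean for all large $j$. For those $j$,
\[
\frac{r_j}{m_j}\ge\frac{4r_{j-1}}{m_j}\wedge\frac14\ge\frac{2r_{j-1}}{m_{j-1}}\wedge\frac14 .
\]
Hence $r_j\ge m_j/4$ for all large $j$. Since $m_j\to\infty$, this proves \eqref{eq:steady}.\qed

\subsection{Proofs of Theorems~\ref{th:arb}(ii) and~\ref{th:statpower}}\label{pf:power}

\begin{proof}[Proof of Theorem~\ref{th:arb}(ii)]
Let $u_j=\rho(j^{-1-\eta})$ for $j\ge2$, and let $i_j$ be the smallest integer with $2^{-i_j}\le u_j/128$. Then $i_j\to\infty$, and $i_j\le j/3$ for large $j$ by Lemma~\ref{lem:rho}(c). We verify the condition of Lemma~\ref{lem:climb}.

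Fix $i\in[i_j,j]$ and put $u=8(i-i_j+2)^32^{-i}$. Since $8(k+2)^32^{-k}\le128$ for all integers $k\ge0$, we have $u\le u_j$. Choose $\theta\in(0,1)$ with $(1+\eta)(1-\theta)=1+\eta/2$. Lemma~\ref{lem:rho}(d) gives two bounds on $F^{-1}(u)/u$, namely $j^{-1-\eta}$ and, for large $j$, $\log^{-6/\theta}(1/u)$. Their geometric mean with weights $1-\theta$ and $\theta$ yields
\[
F^{-1}(u)\le u\,j^{-1-\eta/2}\log^{-6}(1/u).
\]
For large $j$ we have $\log(1/u)\ge i/2$. Since $v_j=j^{-1-o(1)}$, it follows that, uniformly in $i$,
\[
F^{-1}(u)\le512\,(i+2)^3\,i^{-6}\,j^{-1-\eta/2}\,2^{-i}\le2\alpha v_jw_i2^{-i}=c_{j,i}.
\]
Thus $F(c_{j,i})\ge u$, as required.

By Lemma~\ref{lem:climb}, almost surely $|R_{n_j}|+1\ge2^{j+1-i_j}\ge2^{j+1}u_j/256$ for large $j$. For $2^j\le t<2^{j+1}$ this gives
\[
|R_t|\ge t\,\rho\big((\log_2t)^{-1-\eta}\big)/256-1 .
\]
The right side tends to infinity by Lemma~\ref{lem:rho}(c), and the result follows.
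\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:statpower}]
Since $h(y)\le2\sqrt y$, we have $2^{-i}\alpha^2w_i^2/4\le c_i\le2^{-i}$. By (G) with $A=8$, there is $i^*\ge1$ such that, for all $i\ge i^*$,
\[
F(c_i)\ge2^{-i}\,\frac{\alpha^2w_i^2}{4}\,(i\log2)^8\ge8(i+2)^32^{-i}.
\]
For (i), Lemma~\ref{lem:climb} with $i_j=i^*$ gives $|R_t|\ge2^{-i^*}t-1$ for all large $t$, almost surely. For (ii), the ergodic theorem gives $t^{-1}\#\{s\le t:p_s\le c_{i^*}\}\to F(c_{i^*})>2^{-i^*}$. This set is therefore contained in $R_t$ for all large $t$.
\end{proof}

\section{Tools of independent interest}

\subsection{Assembling scenarios into a PRDS model}

\begin{lemma}\label{lem:mix}
Let $(\eps_0,\dots,\eps_J)$ be a probability vector with $\eps_0>0$, and let $\cH_0\subset\{1,\dots,T\}$. For $1\le j\le J$ and $t\le T$, let $f_{j,t}$ be a nonincreasing density on $[0,1]$. Assume that $\sum_{j\ge1}\eps_jf_{j,t}\le1$ for every $t\in\cH_0$. Put
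\[
f_{0,t}=\eps_0^{-1}\Big(1-\sum_{j\ge1}\eps_jf_{j,t}\Big)\quad(t\in\cH_0),\qquad f_{0,t}=1\quad(t\notin\cH_0).
\]
Then the density $\sum_{j\ge0}\eps_j\prod_tf_{j,t}(x_t)$ defines a PRDS model, with uniform null marginals and nonincreasing non-null marginal densities.
\end{lemma}

\begin{proof}
The claims on the marginals are immediate. Each $f_{0,t}$ is a nondecreasing density, so its law is stochastically larger than the uniform law. The uniform law is in turn stochastically larger than the law of each $f_{j,t}$, $j\ge1$.

Fix $t\in\cH_0$ and an increasing set $D$. Let $q_j(x)$ be the probability of $D$ when coordinate $t$ equals $x$ and the other coordinates are independent with densities $f_{j,s}$. Each $q_j$ is nondecreasing, and $q_0\ge q_j$ by the stochastic ordering above. Since $p_t$ is uniform,
\[
\P(p\in D\mid p_t=x)=\sum_{j\ge0}\eps_jf_{j,t}(x)\,q_j(x),
\]
and the weights $\eps_jf_{j,t}(x)$ sum to one. For $x<y$, the right side is at most
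\begin{align*}
\sum_{j\ge0}\eps_jf_{j,t}(x)\,q_j(y)
&=q_0(y)-\sum_{j\ge1}\eps_jf_{j,t}(x)\,\big(q_0(y)-q_j(y)\big)\\
&\le q_0(y)-\sum_{j\ge1}\eps_jf_{j,t}(y)\,\big(q_0(y)-q_j(y)\big)=\P(p\in D\mid p_t=y).\qedhere
\end{align*}
\end{proof}

\subsection{Growth of a stitched rule within one epoch}

\begin{lemma}\label{lem:climb}
Consider the rule of Definition~\ref{def:rule}. Suppose that, for all large $j$, there is an integer $1\le i_j\le j/3$ such that
\[
F(c_{j,i})\ge8\,(i-i_j+2)^3\,2^{-i},\qquad i_j\le i\le j .
\]
Then, $\P_F$-almost surely, $|R_{n_j}|+1\ge2^{j+1-i_j}$ for all large $j$.
\end{lemma}

\begin{proof}
Take consecutive disjoint intervals $W_j,W_{j-1},\dots,W_{i_j}$ in $E_j$, in this order, with $|W_i|=\lfloor w_{k+1}2^{j-1}\rfloor$, where $k=i-i_j$. They fit because the $w$'s sum to one. For large $j$, each has length at least $w_{k+1}2^{j-2}$.

The count $B_i=\#\{t\in W_i:p_t\le c_{j,i}\}$ is binomial, with mean at least
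\[
2(k+2)2^{j-i}\ge2(k+j-i)=2(j-i_j)\ge4j/3 .
\]
By \eqref{eq:chernoff}, $B_i\ge2^{j-i}$ for all $i\in[i_j,j]$ with probability at least $1-je^{-j/6}$. By the Borel--Cantelli lemma, this holds almost surely for all large $j$.

On that event, we show that $|R|+1\ge2^{j-i}$ at the start of $W_i$. This is trivial for $i=j$. If it holds for $i$, then $i(t)\le i$ throughout $W_i$, so the threshold is at least $c_{j,i}$ there. At least $2^{j-i}$ further rejections occur, and $|R|+1\ge2^{j-i+1}$ at the end of $W_i$. The last step, $i=i_j$, gives the result.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{lem:rho}
The function $\rho$ of \eqref{eq:rho} is nondecreasing and tends to $0$ at $0$. Moreover:
\begin{itemize}
\item[(a)] $F(x)\ge(x/a)\wedge\rho(a)$ for all $x\ge0$;
\item[(b)] $\P_F(\varphi(p_1)>1/a)\le\rho(a)$;
\item[(c)] under (G), $\rho>0$ and $\log(1/\rho(a))=a^{-o(1)}$ as $a\to0$;
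\item[(d)] $F^{-1}(u)/u\le a$ for $0<u\le\rho(a)$; under (G), for every $A>0$, $F^{-1}(u)/u\le\log^{-A}(1/u)$ for small $u$.
\end{itemize}
\end{lemma}

\begin{proof}
The point $x_a$ is nondecreasing in $a$ and at most $a$, and $F$ is continuous. This gives the first sentence. By concavity, $F(x)/x$ is nonincreasing and at least $1$, which gives (a) and the first part of (d).

The set $\{\varphi>1/a\}$ is an interval with endpoints $0$ and some $y$. Since $F(y)\ge y/a$, we have $y\le x_a$, which gives (b). Under (G), for each $A$ and small $a$, we have $\rho(a)\ge x_a\ge\exp(-a^{-1/A})$, which gives (c). Finally, apply (G) at $x=F^{-1}(u)\le u$ to obtain the second part of (d).
\end{proof}

\begin{lemma}[\citealp{BR08}, Section~3]\label{lem:br}
Assume PRDS. Let $t\le T$ be a null, let $c>0$, and let $g:[0,1]^T\to[1,\infty)$ be measurable and nonincreasing in each coordinate. Then $\E[\ind{p_t\le c\,g(p)}/g(p)]\le c$.
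\end{lemma}

\begin{lemma}[Maximal ergodic inequality; \citealp{Kre85}, Chapter~1]\label{lem:erg}
If $(Y_t)_{t\ge1}$ is stationary and nonnegative, then $\P(\sup_nn^{-1}\sum_{t\le n}Y_t>\lambda)\le\E[Y_1]/\lambda$ for all $\lambda>0$.
\end{lemma}

We also use Chernoff's bound: a binomial variable $B$ satisfies
\begin{equation}\label{eq:chernoff}
\P(B\le\E[B]/2)\le e^{-\E[B]/8}.
\end{equation}

\end{document}
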